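\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title{A short proof of Kozlov's theorem on the first Cheeger constant of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\da}{\Delta}
\newcommand{\csy}{\mathrm{csy}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Kozlov proved that the first Cheeger constant of the simplex with $n$
vertices equals $n/3$ unless $n$ is a power of $2$, and that it exceeds
$n/3$ by at most $4n/(3(n^2-8))$ when $n$ is a power of~$2$. We give a
short, self-contained proof of both statements at once. The main
difficulty is to show that certain graphs contain at most half of every
cut. We do this by writing down edge-disjoint triangles and $4$-cycles
in the complete graph, one through each edge of the given graph. A single
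counting identity then finishes the proof.
\end{abstract}

\maketitle

\section{Introduction}

Coboundary expansion extends the edge expansion of graphs to simplicial
complexes. It originates in the work of Linial and Meshulam, \cite{LiM},
and of Gromov, \cite{Gr}, and it is measured by the Cheeger constants
$h_k(X)$. These are hard to compute exactly, even when $X$ is a simplex.

Let $\da^{[n]}$ be the simplex with vertex set $[n]=\{1,\dots,n\}$, where
$n\geq 3$, and write $h(n):=h_1(\da^{[n]})$. We recall what is known about
this number. Meshulam and Wallach, \cite{MW}, showed that $h(n)\geq n/3$,
with equality when $3$ divides~$n$. Kozlov, \cite[Theorems 4.2 and 4.6]{K},
then proved that
\begin{align}
h(n)&=\frac n3, &&\text{if $n$ is not a power of $2$,}\label{eq:one}\\
h(n)&\leq\frac n3+\frac{4n}{3(n^2-8)}, &&\text{if $n$ is a power of $2$.}
\label{eq:two}
\end{align}
The purpose of this paper is to give a simpler proof of \eqref{eq:one}
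and~\eqref{eq:two}.

The work lies in showing that certain graphs, the staircase graphs
of~\cite{K}, are \emph{cut-minimal}. In \cite{K} this is done by
estimating cuts in Ferrers diagrams, which leads to a criterion
consisting of three numerical conditions on a partition. For
\eqref{eq:one} one must then control what happens when the graph is
blown up, either by following the criterion through the blow-up, or by
a concavity argument. For \eqref{eq:two} the criterion is checked on a
second family of partitions. We replace all of these steps by one
explicit family of cycles, which covers both cases and requires no
estimates.

The graphs to which we apply it are Kozlov's. The use of disjoint cycles
to certify minimality is also known: it is the basic case of the cycle
detection theorem of Kozlov and Meshulam, \cite[Corollary 2.3]{KM}, and
it is standard in the theory of signed graphs, see~\cite{Z}. Renken,
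\cite{R}, studies the related connection with hitting numbers. The
closest precedent for our argument is \cite[Claim 2.4]{KM}, which in
dimension $1$ treats the case $3\mid n$ using triangles indexed by the
addition table of a cyclic group. Our triangles are taken from there.
What we add are the $4$-cycles of Lemma~\ref{lm:cut}, which extend that
argument to all $n$, and the identity of Lemma~\ref{lm:count}, which
yields \eqref{eq:one} and \eqref{eq:two} together.

The paper is organized as follows. Section~\ref{sect:2} fixes the
definitions. Section~\ref{sect:3} contains the two lemmas, and
Section~\ref{sect:4} deduces \eqref{eq:one} and \eqref{eq:two} from them.
Section~\ref{sect:5} recalls a question which we leave open. The Appendix
reproduces the short proof of the bound $h(n)\geq n/3$, so that no result
is used without proof.

\section{Setting the stage}\label{sect:2}

\subsection{Cochains and Cheeger constants}

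All cochains have coefficients in $\mathbb Z_2$, and $\partial^*$ denotes
the coboundary map. The \emph{norm} $\|\varphi\|$ of a cochain is the size
of its support.

\begin{df}
Let $X$ be a finite simplicial complex. The {\bf cosystolic norm} of a
$k$-cochain $\varphi$ is
$\|\varphi\|_\csy:=\min_\psi\|\varphi+\partial^*\psi\|$, where $\psi$ runs
over the $(k-1)$-cochains. The $k$-th {\bf Cheeger constant} $h_k(X)$ is
the minimum of $\|\partial^*\varphi\|/\|\varphi\|_\csy$ over all
$k$-cochains $\varphi$ which are not coboundaries.
\end{df}

\subsection{The translation into the language of graphs}

We use the dictionary of \cite[Section 2]{K}. A $1$-cochain on the simplex
with vertex set $V$ is the edge set $E$ of a graph $G=(V,E)$. We call the
$2$-element subsets of $V$ \emph{pairs}, and reserve the word \emph{edge}
for the pairs in~$E$. The coboundary of a set $S\subseteq V$ is a
\emph{cut}: it consists of the pairs with exactly one element in~$S$. The
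coboundary of $E$ is the set $T(G)$ of \emph{odd triples}, that is, of the
$3$-element subsets of $V$ which contain one or three edges.

\begin{df}
A graph $G=(V,E)$ is {\bf cut-minimal} if every cut contains at least as
many non-edges as edges.
\end{df}

Equivalently, $|E\mathbin{\triangle}C|\geq|E|$ for every cut $C$, which
says that $\|E\|_\csy=|E|$. Adding a coboundary to $\varphi$ changes
neither $\partial^*\varphi$ nor $\|\varphi\|_\csy$. Therefore
\begin{equation}\label{eq:h}
h(n)=\min_G\frac{|T(G)|}{|E|},
\end{equation}
where $G=(V,E)$ runs over the cut-minimal graphs with $n$ vertices and at
least one edge.

\section{Block staircase graphs}\label{sect:3}

\subsection{The definition of block staircase graphs}

Fix positive integers $c$ and $s_1,\dots,s_t$, with $t\geq1$ and
$s_i\leq c$ for all~$i$. Set $m:=s_1+\dots+s_t$. Split $[m]$, from left to
right, into intervals of lengths $s_1,\dots,s_t$, which we call
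\emph{blocks}. For $x,y\in[m]$, write $x\sim y$ if $x$ and $y$ lie in the
same block, and $x\prec y$ if $x$ lies in an earlier block than~$y$.

\begin{df}
The {\bf block staircase graph} $G_c(s_1,\dots,s_t)$ has $n:=2m+c$
vertices, namely
\[a_x\ \ (x\in[m]),\qquad b_y\ \ (y\in[m]),\qquad
u_k\ \ (k\in\mathbb Z/c\mathbb Z).\]
Its edges are the pairs $a_xb_y$ such that $x\prec y$ or $x\sim y$.
\end{df}

For the rest of this section, $G=(V,E)$ denotes this graph.

\subsection{Cut-minimality}

\begin{lm}\label{lm:cut}
The graph $G$ is cut-minimal.
\end{lm}

\begin{proof}
To each edge $e=a_xb_y$ we assign the following cycle in the complete
graph on~$V$:
\[
Z_e:=\begin{cases}
(a_x,\,b_y,\,b_x,\,a_y), &\text{if } x\prec y,\\
(a_x,\,b_y,\,u_{x+y}), &\text{if } x\sim y.
\end{cases}
\]
The only edge of $G$ on $Z_e$ is $e$, because $a_yb_x$ is a non-edge when
$x\prec y$.

No pair lies on two of these cycles, since each pair on $Z_e$ determines
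$x$ and~$y$. Indeed, the pairs on a $4$-cycle join $a$- or $b$-vertices
whose indices lie in different blocks. These indices are $x$ and $y$, with
$x$ the smaller one. No pair on a triangle is of this kind. Each pair on a
triangle gives two of the three values $x$, $y$, $x+y \bmod c$. These
determine the third, as $x$ and $y$ lie in the same block, and the
elements of a block are distinct modulo~$c$.

Now take any cut. It contains an even number of the pairs on any cycle.
So if it contains an edge $e$, then it also contains a non-edge
on~$Z_e$, and different edges give different non-edges.
\end{proof}

\subsection{Counting edges and odd triples}

\begin{lm}\label{lm:count}
We have $2|E|=m^2+\sum_i s_i^2$, and
\begin{equation}\label{eq:count}
3|T(G)|-n|E|=\sum_i s_i(c-s_i)(m+s_i).
\end{equation}
\end{lm}

\begin{proof}
The first formula holds because $|E|=\sum_{i\leq j}s_is_j$.

Since $G$ is bipartite, an odd triple consists of one edge $a_xb_y$ and a
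third vertex adjacent to neither of its ends. This vertex is any $u_k$,
any $a_z$ with $y\prec z$, or any $b_z$ with $z\prec x$. Hence
\[
|T(G)|=c|E|+\sum_{i\leq j<k}s_is_js_k+\sum_{k<i\leq j}s_is_js_k
=c|E|+2\sum_{i<j<k}s_is_js_k+\sum_{i\neq j}s_i^2s_j.
\]
Expanding $m^3=(s_1+\dots+s_t)^3$ shows that the last two terms add up to
$(m^3-\sum_i s_i^3)/3$. Using $n=2m+c$ and the first formula, we obtain
\begin{align*}
3|T(G)|-n|E|&=2(c-m)|E|+m^3-\sum_i s_i^3\\
&=cm^2+(c-m)\sum_i s_i^2-\sum_i s_i^3
=\sum_i s_i(c-s_i)(m+s_i).\qedhere
\end{align*}
\end{proof}

\section{Applications of block staircase graphs}\label{sect:4}

We shall use the following lower bound, which is proved in the Appendix.

\begin{theorem}[Meshulam--Wallach, \cite{MW}]\label{thm:mw}
For all $n\geq3$ we have $h(n)\geq n/3$.
\end{theorem}

\subsection{The exact value when $n$ is not a power of $2$}

\begin{theorem}[Kozlov]\label{thm:main1}
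If $n\geq 3$ is not a power of $2$, then $h(n)=n/3$.
\end{theorem}

\begin{proof}
Write $n=c(2t+1)$ with $t\geq1$, and take $G=G_c(c,\dots,c)$ with $t$
blocks. This graph has $n$ vertices, and it is cut-minimal by
Lemma~\ref{lm:cut}. The right-hand side of \eqref{eq:count} vanishes, so
\eqref{eq:h} gives $h(n)\leq n/3$. Theorem~\ref{thm:mw} gives the reverse
inequality.
\end{proof}

\subsection{The bound when $n$ is a power of $2$}

\begin{theorem}[Kozlov]\label{thm:main2}
If $n\geq4$ is a power of $2$, then
\[0\leq h(n)-\frac n3\leq\frac{4n}{3(n^2-8)}.\]
In particular, $h(n)=n/3+O(1/n)$.
\end{theorem}

\begin{proof}
The first inequality is Theorem~\ref{thm:mw}. Write $n=4t$, and take
$G=G_2(2,\dots,2,1)$ with $t$ blocks, so that $m=2t-1$. This graph has $n$
vertices, and it is cut-minimal by Lemma~\ref{lm:cut}. By
Lemma~\ref{lm:count}, we have $|E|=2t^2-1=(n^2-8)/8$. Only the last block
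contributes to \eqref{eq:count}, so $3|T(G)|-n|E|=m+1=n/2$. Now
\eqref{eq:h} gives
\[h(n)-\frac n3\leq\frac{3|T(G)|-n|E|}{3|E|}=\frac{4n}{3(n^2-8)}.\qedhere\]
\end{proof}

\section{An open problem}\label{sect:5}

We do not settle the following conjecture from \cite[Section 5]{K}.

\begin{conj}[Kozlov]
If $n\geq4$ is a power of $2$, then $h(n)>n/3$.
\end{conj}

It holds for $n=4$ and $n=8$ by \cite{K}, and for $n=16$ by~\cite{R}. No
block staircase graph can be a counterexample. Indeed, the sum in
\eqref{eq:count} vanishes only if all $s_i$ are equal to $c$, and then $n$
has the odd divisor $2t+1>1$.

\section{Appendix: the lower bound}\label{sect:6}

The argument below is the standard one, going back to \cite{LiM,MW,Gr};
see also \cite[Section 2]{MaW} and \cite[Section 6]{K}.

\begin{proof}[Proof of Theorem~\ref{thm:mw}]
Let $G=(V,E)$ be cut-minimal, with $|V|=n$. Fix $v\in V$, and let $C$ be
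the cut determined by the set of neighbors of~$v$. No pair containing $v$
lies in $E\mathbin{\triangle}C$. A pair $pq$ not containing $v$ lies in
$C$ when exactly one of $vp$, $vq$ is an edge, so it lies in
$E\mathbin{\triangle}C$ precisely when $\{v,p,q\}$ is an odd triple. Thus
$v$ belongs to $|E\mathbin{\triangle}C|\geq|E|$ odd triples. Summing over
$v$ gives $3|T(G)|\geq n|E|$, and the theorem follows from~\eqref{eq:h}.
\end{proof}

\end{document}
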